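# Einstein–Dirac bound states at every redshift and every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the static spherically symmetric Einstein–Dirac system has smooth, asymptotically flat bound states for every even number of fermions, both parities, every number of nodes and every central redshift. For arbitrary values of $G,m,\hbar,c$ there are infinitely many normalized bound states. We also identify the Newtonian limit of each family. Earlier existence proofs were perturbative and concerned two weakly coupled fermions.

## 1. Introduction

### 1.1 The equations

We use units $\hbar=c=1$ unless these constants are displayed. Fix $k\in\mathbb Z\setminus\{0\}$. Consider a static metric and a filled shell of $2|k|$ fermions of mass $m>0$ and total angular momentum $|k|-\frac12$:
$$
g=-T^{-2}dt^2+d\sigma^2+R^2d\Omega^2,\qquad 
\Psi=e^{-i\omega t}\frac{\sqrt T}{R}\binom{\alpha\,\chi_\ell}{i\beta\,\chi_{\ell'}} .
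$$
Here $T,R,\alpha,\beta$ are real functions of the distance $\sigma$ from the centre. The spherical spinors have orbital angular momenta $(\ell,\ell')=(k-1,k)$ if $k>0$ and $(|k|,|k|-1)$ if $k<0$.

Put $A=(dR/d\sigma)^2$. Where $dR/d\sigma>0$, the Einstein–Dirac equations reduce to [6, 7]
$$
\begin{aligned}
\sqrt A\,\alpha_R&=\tfrac kR\alpha-(\omega T+m)\beta,\qquad
\sqrt A\,\beta_R=(\omega T-m)\alpha-\tfrac kR\beta,\\
RA_R&=1-A-16\pi G|k|\,\omega T^2(\alpha^2+\beta^2),\\
2RA\,T_R/T&=A-1-16\pi G|k|\,T\big[\omega T(\alpha^2+\beta^2)-\tfrac{2k}R\alpha\beta-m(\alpha^2-\beta^2)\big].
\end{aligned}\tag{1.1}
$$
The case $k=1$ is the system of Finster, Smoller and Yau [6] studied by Stuart [13]. The sign of $k$ is the parity. In [6] odd parity is described by a negative mass, which is equivalent under $(\alpha,\beta,k,m)\mapsto(\beta,-\alpha,-k,-m)$.

A **bound state of type $(k,n)$** is a smooth solution of the Einstein–Dirac equations on $\mathbb R\times\mathbb R^3$, of the above form, such that:

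- $0<\omega<m$, the functions $\alpha,\beta$ decay exponentially, and $4\pi\int_0^\infty(\alpha^2+\beta^2)T\,d\sigma=1$;
- at infinity $T\to1$, $dR/d\sigma\to1$, and $R(1-A)$ has a finite positive limit;
- $\alpha$ has exactly $n$ zeros in $(0,\infty)$.

Its *central redshift* is $z=T(0)-1$. The only dimensionless constant in the problem is the *coupling* $\Gamma=Gm^2/(\hbar c)$.

### 1.2 Previous results

Stuart [13] proved that bound states of type $(1,0)$ exist for sufficiently large $c$, and that they converge to Lieb's minimizer [9] with error $O(c^{-1})$. Rota Nodari independently obtained existence by perturbing the same minimizer [11], and extended this to the Einstein–Dirac–Maxwell system [12]. Bird's earlier thesis [2], which I know only through [11], also constructs small two-fermion solutions.

To my knowledge these remain the best existence results. Solutions with large redshift, nodes or more fermions have been found numerically [1, 6, 7, 8]. A non-perturbative existence theorem for scalar fields is due to Bizoń and Wasserman [3].

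### 1.3 New results

Let $k\ne0$ and $n\ge0$ be arbitrary integers.

**Theorem 1 (every redshift).** *For every $z>0$ there is a bound state of type $(k,n)$ with central redshift $z$, for some value of $\Gamma$. Its function $T$ is strictly decreasing. These states can be chosen in one connected family, which includes Newtonian limit points at $z=\Gamma=0$ and on which $z$ and $\Gamma$ are continuous.*

The coupling varies along the family because the spinors are normalized, as it does in the numerical work. The next theorem prescribes the coupling instead.

**Theorem 2 (every coupling).** *There are numbers $\Gamma_{k,n}>0$, with $\Gamma_{k,n}\to\infty$ as $n\to\infty$, such that for every $\Gamma\in(0,\Gamma_{k,n}]$ there is a bound state of type $(k,n)$ with $A>0$ everywhere. In particular, for all $G,m,\hbar,c>0$ and every $k$, system (1.1) has infinitely many normalized bound states. For $0<z\le3$, the state in Theorem 1 can also be chosen with $A>0$.*

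**Theorem 3 (Newtonian limit).** *Set $G=m=\hbar=1$. Every sequence of the type $(k,n)$ states constructed for Theorem 2, with $c\to\infty$, has a subsequence along which $\omega-c^2\to\eta<0$ and, uniformly in $\sigma$,*
$$
\frac\alpha R\to\varphi,\qquad \frac{c\beta}R\to-\frac12\Big(\varphi'+\frac{1-k}{\sigma}\varphi\Big),\qquad c^2\Big(\frac1T-1\Big)\to u,\qquad A\to1 .
$$
*The radial functions $\varphi,u$ on $\mathbb R^3$ vanish at infinity, $\varphi$ has exactly $n$ zeros in $(0,\infty)$, and*
$$
-\tfrac12\Delta\varphi+\frac{\ell(\ell+1)}{2\sigma^2}\varphi+u\varphi=\eta\varphi,\qquad \Delta u=8\pi|k|\varphi^2,\qquad \|\varphi\|_{L^2}=1.\tag{1.2}
$$
*For $n=0$ no subsequence is needed, and all the errors are $O(c^{-2})$.*

For $(k,n)=(1,0)$ the limit is Lieb's minimizer, by his uniqueness theorem for positive radial solutions [9].

Two limitations should be noted. First, for $z>3$ I do not prove that $R$ is monotone in $\sigma$. These solutions are smooth and have no horizon, since $1<T\le1+z$, but $R$ is not shown to be a global coordinate. Second, Theorem 3 uses uniform norms, whereas [13] uses stronger weighted norms.

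### 1.4 Method

We shoot from the centre and count nodes, as in [3, 14], using an exit region in the manner of Ważewski. Following Breitenlohner, Forgács and Maison [4], we use variables that stay regular where $A=0$.

The difficulty is that Dirac fields need not satisfy the usual energy conditions, and their radial pressure can be negative [1]. The identity (2.3) below is the substitute. It shows that gravity is attractive for as long as a trajectory remains in a suitable region.

## 2. The shooting problem

For $\varepsilon\ge0$ put $W=1+\varepsilon U$ and $\rho=a^2+\varepsilon b^2$. On the phase space $\{r>0,\ W>0\}$ consider, with $'=d/ds$,
$$
\begin{aligned}
a'&=\tfrac kr a-(1+W)b, & b'&=Ua-\tfrac kr b,\\
r'&=N, & 2rN'&=1-N^2-\varepsilon W^2\rho,\\
U'&=-KW^2/r^2, & K'&=(W-\tfrac12)a^2+\varepsilon(W+\tfrac12)b^2 .
\end{aligned}\tag{2.1}
$$
For $\varepsilon>0$ this is a rescaling of (1.1), as shown in Section 5, and $K$ is a multiple of the Komar mass. For $\varepsilon=0$ it is the Schrödinger–Newton system.

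Define
$$
H=Ua^2+(1+W)b^2,\qquad P=H-\frac{2k}{r}ab,\qquad M=r(1-N^2).
$$
Direct computation gives
$$
(ab)'=Ua^2-(1+W)b^2,\tag{2.2}
$$
$$
(K-\varepsilon ab)'=\tfrac12a^2+\varepsilon(2W+\tfrac32)b^2,\tag{2.3}
$$
$$
H'=U'\rho+\frac{2k}r(ab)',\qquad P'=U'\rho+\frac{2kN}{r^2}ab,\tag{2.4}
$$
$$
M'=\varepsilon NW^2\rho,\qquad (1/W)'=\varepsilon K/r^2,\qquad 2K'=W\rho+\varepsilon H.\tag{2.5}
$$

**Lemma 1.** *For $\varepsilon\ge0$ and $\gamma\in\mathbb R$ there is a local solution, analytic in $(s,\varepsilon,\gamma)$, with $r=K=0$ and $N=U=1$ at $s=0$, and with*
$$
s^{-|k|}(a,b)\to(\gamma,0)\ \text{ if }k>0,\qquad s^{-|k|}(a,b)\to(0,-\gamma)\ \text{ if }k<0 .
$$
*The functions $r/s$, $U$, $a/s^{\ell+1}$ and $b/s^{\ell'+1}$ are even and analytic. If $\gamma>0$, then $a/s^{\ell+1}>0$ at $s=0$.*

*Proof.* Let $j=|k|$. Use $r$ as the independent variable, with unknown $X=(a/r^j,\,b/r^j,\,U,\,K/r^2,\,M/r^2)$ and $N=(1-rX_5)^{1/2}$. The system becomes
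$$
rX_r=-LX+rF(r,X,\varepsilon),\qquad L=\operatorname{diag}(j-k,\,j+k,\,0,\,2,\,2),
$$
with $F$ analytic near $r=0$. The prescribed initial value $X_0$ satisfies $LX_0=0$. The map
$$
X\mapsto X_0+r\int_0^1t^LF(tr,X(tr),\varepsilon)\,dt
$$
is a contraction on holomorphic functions close to $X_0$ on a small disc, locally uniformly in the parameters. Its fixed point is the required solution.

The parities follow from uniqueness and the symmetry $(r,X)\mapsto(-r,\pm X_1,\mp X_2,X_3,-X_4,-X_5)$. The leading coefficient of $a$ is $\gamma$ if $k>0$, and $\gamma(2+\varepsilon)/(2j+1)$ if $k<0$. ∎

Extend this solution maximally, and let $\lambda=(\varepsilon,\gamma)$ range over $\Pi=[0,\infty)\times(0,\infty)$. Since $(a,b)$ solves a linear system, it never vanishes for $s>0$. The zeros of $a$ are therefore simple. By Lemma 1 they stay away from $s=0$, locally uniformly in $\lambda$.

If $\varepsilon=0$, then $N\equiv1$. If $\varepsilon>0$, then $N<1$ for small $s>0$ by (2.5), and $N'<0$ whenever $N=\pm1$. In all cases $N\le1$ and $r\le s$.

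The derivative of $2\varepsilon NK-M/W-\varepsilon^2rP$ equals $\varepsilon N(2K'-W\rho-\varepsilon H)=0$. Hence
$$
M=2\varepsilon NKW-\varepsilon^2rWP.\tag{2.6}
$$

Put $D=H$ if $k>0$ and $D=P$ if $k<0$. Define the open region
$$
\mathcal O=\{N>-1\}\cap\big(\{U>0\}\cup\{ab>0,\ D>0\}\big).
$$
Let $(0,S)$ be the maximal interval on which the solution exists and lies in $\mathcal O$.

- We say that $\lambda$ **exits** if $S<\infty$ and the solution extends past $S$. We then put $I=(0,S]$.
- Otherwise we call $\lambda$ **trapped** and put $I=(0,S)$.

Let $\nu(\lambda)$ be the number of zeros of $a$ in $I$.

In $\mathcal O$ we have
$$
P<0\ \Longrightarrow\ kab>0.\tag{2.7}
$$
Indeed, if $U>0$ this follows from $H>0$. If $U\le0$, then $ab>0$, and $D>0>P$ forces $k>0$.

## 3. Every trajectory exits or decays

**Lemma 2.**

(a) *On $I$ we have $K>0$, and hence $U'<0$.*

(b) *At every point of $I$ where $N\le0$ we have $P<0$.*

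(c) *If $\tau<S$ and $W\ge\frac34$ on $(0,\tau]$, then $\int_0^{\tau/2}\rho\,r^{-1}ds\le16\,(1-U(\tau))$.*

(d) *Suppose $U(s_1)\le-\mu$, where $s_1<S$ and $0<\mu\le1$. Then on $[s_1,S)$,*
$$
0<ab(s)\le ab(s_1)e^{-2\mu(s-s_1)},\qquad \int_s^S(a^2+b^2)\le\frac{ab(s)}\mu,
$$
*and $K$ lies between two positive constants.*

*Proof.* (a) While $U\ge0$ we have $K'\ge\rho/2$, so $K$ is initially positive. Suppose $s_*\in I$ is its first zero. Since $U$ decreases on $(0,s_*]$, we must have $U(s_*)<0$. Then $ab(s_*)\ge0$ by the definition of $\mathcal O$. But (2.3) now gives $K(s_*)>\varepsilon ab(s_*)\ge0$, a contradiction.

(b) Let $N(s_*)\le0$, so that $\varepsilon>0$. Let $s_0$ be the last zero of $N$ in $(0,s_*]$. By (2.6), $\varepsilon^2WP=-1$ at $s_0$. On $[s_0,s_*)$ we have $N\le0$, so (2.4), (2.7) and (a) give $P'<0$ wherever $P<0$. Hence $P(s_*)<0$.

(c) Here $K'\ge\rho/4$. For $s\le\tau/2$ we have $s+r(s)\le\tau$, and $r(t)\le r(s)+t-s$ for $t\ge s$. Thus $\int_s^\tau r^{-2}\ge1/(2r(s))$. By Fubini's theorem,
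$$
1-U(\tau)=\int_0^\tau\frac{KW^2}{r^2}\,ds\ge\frac9{64}\int_0^\tau\rho(s)\int_s^\tau\frac{dt}{r(t)^2}\,ds\ge\frac9{128}\int_0^{\tau/2}\frac\rho r\,ds .
$$

(d) On $[s_1,S)$ we have $ab>0$ and $(ab)'\le-\mu(a^2+b^2)\le-2\mu ab$. This gives both estimates. Since $0<W\le1$ there, $K'$ is integrable, so $K$ is bounded. Finally, $K\ge(K-\varepsilon ab)(s_1)>0$ by (2.3). ∎

**Lemma 3.** *The exiting parameters form an open subset of $\Pi$, on which $\nu$ is locally constant.*

*Proof.* Let $\lambda$ exit. We claim that immediately after $S$ the solution lies in one of the open sets
$$
\{N<-1\},\qquad\{U<0,\ ab<0\},\qquad\{U<0,\ D<0\},
$$
all of which are disjoint from $\mathcal O$.

If $N(S)=-1$, then $N'(S)<0$ and the claim holds. Otherwise $U(S)\le0$. Since $U'(S)<0$, we have $U<0$ and $(ab)'<0$ just after $S$. This proves the claim if $ab(S)\le0$.

In the remaining case $ab(S)>0$ and $D(S)\le0$. Then $U(S)<0$, because $U=0$ and $ab>0$ would imply $D>0$. So $D>0$ just before $S$, and $D(S)=0$. If $k>0$, then $D'(S)<0$ by (2.2) and (2.4). If $k<0$, then $N(S)>0$ by Lemma 2(b), and again $D'(S)<0$ by (2.4). The claim follows.

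By continuous dependence, nearby parameters exit, and $S$ is continuous at $\lambda$. If $a(S)\ne0$, then $\nu$ is constant near $\lambda$, since zeros are simple.

Suppose $a(S)=0$. Then $H=P>0$ and $(ab)'<0$ at $S$, and $N(S)>0$ by Lemma 2(b). A nearby solution has exactly one zero of $a$ near $S$, and can exit only at a point where $ab\le0$. It therefore exits at or after that zero. So the zero is still counted, and $\nu$ is again constant. ∎

**Proposition 4.** *If $\lambda$ is trapped, then $S=\infty$ and $a,b$ decay exponentially. Moreover $N\to1$, and $U,W,K,M$ have finite limits with*
$$
U_\infty<0,\qquad W_\infty>0,\qquad K_\infty>0,\qquad M_\infty=2\varepsilon K_\infty W_\infty .
$$

*Proof.* Throughout, $|N|\le1$. Also $K\ge K_0>0$ near $S$: either $U>0$ throughout and $K$ is nondecreasing, or Lemma 2(d) applies.

**Step 0: if $S<\infty$, then $r\le S-s$.** Otherwise the Lipschitz function $r$ has a positive limit at $S$. Then $U$ is bounded: either $0<U\le1$, or $K$ and hence $U'$ are bounded by Lemma 2(d). It follows in turn that $a,b$, $K$ and $1/W$ are bounded. The solution then extends past $S$, which is impossible for trapped $\lambda$.

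Introduce $x$ by $dx=ds/r$. Whether or not $S$ is finite, $x\to\infty$ as $s\to S$. Below, $L^1(dx)$ refers to a neighbourhood of $x=\infty$. From $2N_x=1-N^2-\varepsilon W^2\rho$ and $|N|\le1$ we obtain
$$
\varepsilon W^2\rho\in L^1(dx)\ \Longrightarrow\ 1-N^2,\ N_x\in L^1(dx)\ \Longrightarrow\ N\to\pm1.\tag{3.1}
$$

**Step 1: $U$ becomes negative.** Suppose not. Then $U>0$ on $(0,S)$, $1\le W\le1+\varepsilon$, and $K$ is nondecreasing. Since $\int^SKr^{-2}ds<\infty$, Step 0 gives $S=\infty$.

Lemma 2(c) gives $\rho\in L^1(dx)$. By (3.1) and $r>0$ we have $N\to1$. In particular $r\to\infty$ and $r^{-1/2}\in L^1(dx)$. Moreover
$$
U(s)\ge K(s)\int_s^\infty r^{-2}\ge \frac{K(s)}{r(s)} .
$$
Hence, for large $x$, we have $rU\ge K_0$, and $B=-N-U_x/U$ is bounded.

Put
$$
h=\frac{1+W}U=\varepsilon+\frac2U,\qquad E=a^2+hb^2,\qquad J=\frac{ab}{rU}.
$$
Then $h$ is increasing, $|J|\le E/\sqrt{K_0r}$, and
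$$
E_x=2k(a^2-hb^2)+h_xb^2,\qquad J_x=a^2-hb^2+BJ .
$$
For large $x$ the function $\tilde E=E-2kJ$ lies between $E/2$ and $2E$, and
$$
\tilde E_x\ge-2kBJ\ge-Cr^{-1/2}\tilde E .
$$
Therefore $E\ge c_0>0$ for large $x$, and
$$
J_x=2a^2-E+BJ\le2a^2-c_0/2 .
$$
Since $a^2\in L^1(dx)$, we get $J\to-\infty$, and so $ab=rUJ\to-\infty$. Then
$$
(a^2)_x=2ka^2-2r(1+W)ab\ge2ka^2+1
$$
for large $x$. Integrating gives $a^2\to\infty$, which contradicts $a^2\in L^1(dx)$.

**Step 2: $N\to1$.** We may assume $\varepsilon>0$. By Step 1, Lemma 2(d) applies. The function $v=W/r$ satisfies
$$
v_x=-v(N+\varepsilon Kv)\le v(1-\varepsilon K_0v),
$$
so it is bounded. Thus $\int^\infty W^2\rho\,dx=\int^SWv\rho\,ds<\infty$, and $N\to\pm1$ by (3.1).

Suppose $N\to-1$. Then $r\to0$, because $r_x=Nr$. By Lemma 2(b), (2.7) and (2.4), $P$ is eventually negative and decreasing. Since $D>0$, this forces $k\ge1$ and $H>0$.

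Changing the sign of $(a,b)$ if necessary, we may take $a,b>0$. Then $b_x\le-kb$, so $(b/r)_x\le-(k+N)b/r\le0$. Hence $b=O(r)$. From $H>0$ we get $\mu a^2\le2b^2$, so $a=O(r)$ also. Now $P>-2kab/r\to0$, which is impossible for a negative decreasing function.

**Step 3: the limits.** Since $N\to1$, we have $S=\infty$ and $r/s\to1$. By Lemma 2(d), $K$ has a positive finite limit. Thus $U'$ and $(1/W)'$ are $O(s^{-2})$, which gives the limits of $U$ and $W$.

For large $s$ we have $|(a^2+b^2)'|\le C(a^2+b^2)$. Therefore
$$
(a^2+b^2)(s)\le C\int_s^\infty(a^2+b^2)\le C'e^{-2\mu s}.
$$
The limit of $M$ follows from (2.6). ∎

## 4. Dependence on the parameters

Let $\mathcal B$ be the set of trapped parameters. It is closed in $\Pi$ by Lemma 3. On $\mathcal B$ the number $\nu$ is finite, because $a\neq0$ once $U\le0$. Put $\mathcal B_n=\mathcal B\cap\{\nu=n\}$. On $\mathcal B$ define
$$
Q=\int_0^\infty W\rho\,ds,\qquad \Gamma=\frac{\sqrt\varepsilon\,Q}{4|k|},\qquad z=\frac{1+\varepsilon}{W_\infty}-1.\tag{4.1}
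$$
Then $z\ge\varepsilon$, and both $z$ and $\Gamma$ vanish exactly when $\varepsilon=0$.

**Lemma 5.** *Let $\lambda\in\mathcal B_n$.*

(a) *Near $\lambda$ we have $\nu\in\{n,n+1\}$, with $\nu=n$ at trapped parameters. In particular, every $\mathcal B_n$ is closed.*

(b) *There are $s_2,C,\mu>0$ such that, for all trapped parameters near $\lambda$ and all $s\ge s_2$,*
$$
U\le-\mu,\quad N\ge\tfrac12,\quad r\ge s/C,\quad |U|+K+M\le C,\quad |a|+|b|\le Ce^{-\mu s}.
$$

(c) *The functions $a/r$, $b/r$, $U$, $N$ depend continuously on $\lambda\in\mathcal B$ in the uniform norm on $[0,\infty)$. The numbers $Q,\Gamma,z$ are continuous on $\mathcal B$.*

*Proof.* Choose $s_1$ and $\mu\in(0,1]$ with $U(s_1)<-\mu$. Nearby solutions have $S>s_1$ and $U(s_1)<-\mu$, and have exactly $n$ zeros of $a$ in $(0,s_1]$. They have none in $[s_1,S)$, so a further zero can occur only at an exit point. This proves (a).

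Lemma 2(d) holds uniformly for nearby trapped parameters. With (2.1) and (2.5) it gives $K,M\le C_1$ on $[s_1,\infty)$. Choose $s_2>s_1$ with $r(s_2)>2C_1$ and $N(s_2)>\frac12$ at $\lambda$, and hence near $\lambda$. As long as $N>0$ beyond $s_2$, we have $N^2=1-M/r>\frac12$. So this holds for all $s\ge s_2$. The remaining bounds in (b) follow as in Step 3 above.

By (b), the estimates $U'=O(s^{-2})$ and $1-N=O(s^{-1})$ are uniform near $\lambda$. Together with the uniform decay of $a,b$ and continuous dependence on compact intervals, they give (c). ∎

**Lemma 6.** *Given $\varepsilon_*>0$ and $n\ge0$, there are $0<\gamma_-<\gamma_+$, with $\gamma_+$ independent of $n$, such that for $0\le\varepsilon\le\varepsilon_*$:*

(a) *if $\gamma\le\gamma_-$, then $\nu>n$;*

(b) *if $\gamma\ge\gamma_+$, then $\lambda$ exits and $\nu=0$.*

*Proof.* (a) As $\gamma\to0$, we have $U\to1$ and $N\to1$ on compact intervals, uniformly in $\varepsilon$. Also $a/\gamma$ converges in $C^1_{\rm loc}$ to a nonzero solution of
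$$
f''=\big(k(k-1)s^{-2}-2-\varepsilon\big)f .
$$
Such a solution has infinitely many simple zeros.

(b) Let $\delta>0$ be small, depending only on $\varepsilon_*$. We show that $a\ne0$ on $I\cap(0,\delta]$, and that $S>\delta$ implies an upper bound for $\gamma$. By Proposition 4 this suffices. Recall that $U\le1$ on $I$.

*Case $k>0$.* While $a>0$, the ratio $w=b/a$ satisfies
$$
w(0)=0,\qquad w'=U+(1+W)w^2-2kw/r .
$$
So $w'\le1+(2+\varepsilon_*)w^2$ whenever $w\ge0$, which gives $w\le2s$ for $s\le\delta$. Then $a'/a\ge k/s-2(2+\varepsilon_*)s$. Consequently $a\ge\gamma s^k/2$ and $w\le 2s$ on all of $I\cap(0,\delta]$.

Suppose $S>\delta$. At points of $(0,\delta]$ where $U\le0$ we have $w>0$ and $H>0$, so $-U<2w^2\le8\delta^2$. Thus $W\ge\frac34$ on $(0,\delta]$, and Lemma 2(c) gives $\int_0^{\delta/2}a^2/r\,ds\le32$. Since $r\le s$, this bounds $\gamma$.

*Case $k<0$.* While $b<0$, the ratio $w=-a/b$ satisfies
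$$
w(0)=0,\qquad w'=1+W+Uw^2-2|k|w/r .
$$
So $0<w\le1$ for $0<s\le\delta$, and $b'/b=|k|/r-Uw\ge|k|/s-1$. Consequently $-b\ge\gamma s^{|k|}/2$ and $0<a\le-b$ on $I\cap(0,\delta]$.

Suppose $S>\delta$. Since $ab<0$, we have $U>0$ on $(0,\delta]$. Lemma 2(c) gives $\int_0^{\delta/2}a^2/r\,ds\le16$. Moreover
$$
(ab)'\le-b^2,\qquad (a^2)'\ge-2|k|a^2/r-4ab .
$$
Integrating these in turn gives $a^2\ge c_k\gamma^2s^{2|k|+2}-32|k|$ on $(0,\delta/2]$, with $c_k>0$. Since $\int_0^{\delta/2}a^2ds\le8\delta$, this bounds $\gamma$. ∎

## 5. Proof of Theorem 1

### From trapped parameters to bound states

Let $\lambda\in\mathcal B_n$ with $\varepsilon>0$, and suppose $Gm^2/(\hbar c)=\Gamma(\lambda)$. With $\Lambda=\hbar/(mc\sqrt\varepsilon)$, put
$$
\sigma=\Lambda s,\quad R=\Lambda r,\quad T=\frac W{W_\infty},\quad \hbar\omega=mc^2W_\infty,\quad
(\alpha,\beta)=\Big(\frac{W_\infty}{4\pi\Lambda Q}\Big)^{1/2}(a,\sqrt\varepsilon\,b).\tag{5.1}
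$$
Then $A=N^2$ and the normalization holds. In units $\hbar=c=1$, (4.1) gives
$$
16\pi G|k|\,\omega T^2(\alpha^2+\beta^2)=\varepsilon W^2\rho .
$$
Where $N>0$, the equations for $a,b,N$ are therefore the first three equations of (1.1). The fourth becomes $-2\varepsilon NKW/r=N^2-1-\varepsilon^2WP$, which is (2.6).

The fields $(g,\Psi)$ are real analytic for $\sigma>0$. They solve the Einstein–Dirac equations near the centre, where $N>0$, and hence everywhere. They are smooth at the centre by the parities in Lemma 1, since $\sigma^\ell\chi_\ell$ is polynomial in Cartesian coordinates.

By Proposition 4 they form a bound state of type $(k,n)$, with redshift $z(\lambda)$. By Lemma 2(a), $T$ is strictly decreasing.

### A connected family

By Lemmas 3 and 5(a), $\Pi\setminus\mathcal B_n$ is the disjoint union of the two open sets
$$
\{\nu>n\}\qquad\text{and}\qquad\{\nu\le n\}\setminus\mathcal B_n .
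$$
By Lemma 6, the first contains all small $\gamma$ and the second all large $\gamma$, locally uniformly in $\varepsilon$.

We use a classical theorem [10, Chapter V, §14]: *if a closed subset of the plane separates two points, then one of its components separates them.*

Pull $\mathcal B_n$ back to the plane by $(t,\xi)\mapsto(t^2,e^\xi)$. The resulting closed set separates the points $p_\pm=(0,\log\gamma_\pm)$, where $\gamma_\pm$ come from Lemma 6 with $\varepsilon_*=1$. So one of its components separates them.

This component meets every line $t=t_0$. Otherwise we could join $p_-$ to $p_+$ in its complement: go far down the line $t=0$, across to $t=t_0$, far up that line, back to $t=0$, and down to $p_+$. Lemma 6 shows that the segments off the line $t=t_0$ avoid the closed set.

Hence $\mathcal B_n$ has a component $\mathcal C_n$ on which $\varepsilon$ takes every value in $[0,\infty)$. The function $z$ is continuous on $\mathcal C_n$, vanishes at $\varepsilon=0$, and satisfies $z\ge\varepsilon$. It therefore takes every value in $[0,\infty)$. ∎

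## 6. Proof of Theorem 2

**Lemma 7.** *If $\lambda\in\mathcal B$ and $\min N=0$, then $z>3$.*

*Proof.* Let $N(s_0)=0$. Then $\varepsilon>0$ and $N'(s_0)=0$. By (2.1) and (2.6),
$$
\varepsilon P=-W\rho<0\quad\text{at }s_0.\tag{6.1}
$$
We show that $W$ falls by a factor greater than $2$ on each side of $s_0$. This gives $1+z=W(0)/W_\infty>4$.

*Before $s_0$.* Write $(a,\sqrt\varepsilon\, b)=\sqrt\rho\,(\cos\theta,\sin\theta)$, with $\theta(0)=0$ if $k>0$ and $\theta(0)=-\pi/2$ if $k<0$. Then
$$
\sqrt\varepsilon\,\theta'=\frac{\varepsilon P}\rho=W-f(r,\theta),\qquad f(r,\theta)=\cos2\theta+\frac{\sqrt\varepsilon\,k\sin2\theta}r .
$$
Since $\theta'>0$ at zeros of $a$, we have $\theta>-\pi/2$ for $s>0$. By (2.7), $k\sin2\theta(s_0)>0$. Thus $\theta(s_0)>\theta(0)$ for either sign of $k$.

Let $s_*\in(0,s_0]$ be the first point at which $\theta=\theta(s_0)$. Then $\theta'(s_*)\ge0$, and $r(s_*)\le r(s_0)$ because $N\ge0$. Using (6.1),
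$$
2W(s_0)=f(r(s_0),\theta(s_0))\le f(r(s_*),\theta(s_0))\le W(s_*)<W(0).
$$

*After $s_0$.* If $k>0$, then $H>0$ everywhere. If $k<0$, then $P(s_0)<0$ forces $U(s_0)>0$. In both cases $H>0$ on $(0,s_0]$.

Put $y=\varepsilon KW/r$ and $Y=N+y$. Then $Y(0)=1$, $0\le y\le Y$, and on $(0,s_0]$
$$
2rY'=1-Y^2-y^2+\varepsilon^2WH\ge1-2Y^2 .
$$
So $Y$ cannot fall to $\frac12$ there, and $y(s_0)=Y(s_0)>\frac12$.

For $s\ge s_0$ we have $M\ge M(s_0)=r_0:=r(s_0)$. Thus $N\le(1-r_0/r)^{1/2}$, and
$$
\int_{s_0}^\infty\frac{ds}{r^2}\ge\int_{r_0}^\infty\frac{dr}{r^2\sqrt{1-r_0/r}}=\frac2{r_0}.
$$
If $K$ is nondecreasing, then (2.5) gives
$$
\frac1{W_\infty}\ge\frac{1+2y(s_0)}{W(s_0)}>\frac2{W(s_0)} .
$$
Otherwise $K'<0$ at some point. There $W<\frac12$ by (2.1) and $H<0$ by (2.5). Hence $k<0$, and $W(s_0)>1>2W_\infty$. ∎

### A compact family with $A>0$

The set $\mathcal K=\mathcal C_n\cap\{z\le3\}$ is compact, by $z\ge\varepsilon$ and Lemmas 5 and 6. Let $\mathcal D_n$ be a component of $\mathcal K$ containing a point with $\varepsilon=0$.

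Then $\mathcal D_n$ meets $\{z=3\}$. If it did not, compactness would give a relatively open and closed subset of $\mathcal K$ that contains $\mathcal D_n$ and misses $\{z=3\}$. This would be a nonempty proper open and closed subset of $\mathcal C_n$.

So $z$ takes every value in $[0,3]$ on $\mathcal D_n$. The function $\min N$ is continuous on $\mathcal D_n$, equals $1$ at $\varepsilon=0$, and never vanishes by Lemma 7. Hence $N>0$ for every solution in $\mathcal D_n$.

Set $\Gamma_{k,n}=\max_{\mathcal D_n}\Gamma>0$. By connectedness, $\Gamma$ takes every value in $[0,\Gamma_{k,n}]$ on $\mathcal D_n$. Formula (5.1) then gives the required bound states.

### Proof that $\Gamma_{k,n}\to\infty$

Choose $\lambda_n=(\varepsilon_n,\gamma_n)\in\mathcal D_n$ with $z=3$. Then $\varepsilon_n\le3$, $\gamma_n\le\gamma_+$ and $\frac14\le W\le4$. By Lemmas 3 and 5(a), $\nu$ is locally bounded on $\Pi$. Hence $\gamma_n\to0$.

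Suppose that $\Gamma(\lambda_n)$ is bounded along a subsequence. Then so is $\varepsilon Q=4|k|\sqrt\varepsilon\,\Gamma$. Since $|K'|\le3W\rho$ and $M'\le4\varepsilon W\rho$, we get $\varepsilon K\le C_1$ and $M\le C_1$ for a fixed $C_1$.

Fix $s_0=4C_1$. Since $\gamma_n\to0$, we have $r(s_0)\to s_0$ and $1/W(s_0)-1/W(0)\to0$. For large $n$ it follows that $N=(1-M/r)^{1/2}\ge\frac12$ on $[s_0,\infty)$. Therefore
$$
\frac1{W_\infty}-\frac1{W(s_0)}=\int_{s_0}^\infty\frac{\varepsilon K}{r^2}\,ds\le\frac{2C_1}{r(s_0)}\to\frac12 .
$$
Thus $z=W(0)\big(1/W_\infty-1/W(0)\big)\le2+o(1)$, contradicting $z=3$. ∎

## 7. Proof of Theorem 3

### Convergence

With $G=m=\hbar=1$ we have $\Gamma=1/c$. The set $\mathcal D_n$ is compact, and $\Gamma$ vanishes on it only at $\varepsilon=0$. So a subsequence of the parameters converges to some $\lambda_0=(0,\gamma_0)\in\mathcal B_n$. At $\lambda_0$ we have $r=s$ and
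$$
a''=\Big(\frac{\ell(\ell+1)}{s^2}-2U\Big)a,\qquad (s^2U')'=-\frac{a^2}2,\qquad 2b=\frac ksa-a'.\tag{7.1}
$$

By (4.1) and (5.1),
$$
\Lambda=\frac Q{4|k|},\qquad \varepsilon=\frac1{c^2\Lambda^2},\qquad \omega-c^2=\frac{U_\infty}{\Lambda^2},\qquad c^2\Big(\frac1T-1\Big)=\frac{U_\infty-U}{\Lambda^2W}.\tag{7.2}
$$
Lemma 5(c) shows that $\Lambda$ has a positive limit and gives all the asserted convergences. Under this rescaling, (7.1) becomes (1.2).

### Uniqueness of the limit for $n=0$

We use the standard Wronskian argument; compare [5, 9]. Suppose $(0,\gamma_1),(0,\gamma_2)\in\mathcal B_0$ with $\gamma_1<\gamma_2$. As long as $a_2>a_1>0$, (7.1) gives $U_2<U_1$ and
$$
(a_1a_2'-a_2a_1')'=2(U_1-U_2)a_1a_2>0 .
$$
Thus $a_2/a_1$ increases, and these inequalities persist for all $s$. The Wronskian is then positive and increasing, which contradicts decay. So $\lambda_0$ is unique.

### The rate for $n=0$

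For $\lambda\in\mathcal B_0$ near $\lambda_0$, write $[f]$ for the difference between the values of a quantity $f$ at $\lambda$ and at $\lambda_0$. For large $\tau$ define
$$
d=|[\lambda]|+\sup_{s\ge\tau}\Big(|[U]|+|[K]|+|[M]|+\frac{|[r]|}s\Big)+\big\|([a],[b])\big\|_{L^2(\tau,\infty)} .
$$
This is finite by Lemma 5(b). On $[0,\tau]$ the differences of the unknowns, and of $a/r$ and $b/r$, are at most $C_\tau|[\lambda]|$, by analytic dependence.

On $[\tau,\infty)$, the equations and Lemma 5(b) give, with $C$ independent of $\tau$,
$$
|[r]'|=|[N]|\le\frac{Cd}s,\qquad |[U]'|\le\frac{Cd}{s^2},\qquad |[K]'|+|[M]'|\le Ce^{-\mu s}\big(d+|[a]|+|[b]|\big),
$$
$$
([a][b])'\le-\mu\big([a]^2+[b]^2\big)+Cde^{-\mu s}\big(|[a]|+|[b]|\big).
$$
Integrating the last inequality bounds the $L^2$ term in $d$ by $C_\tau|[\lambda]|+Cde^{-\mu\tau}$. Integrating the others then gives $d\le C_\tau|[\lambda]|+Cd/\tau$. Fixing $\tau$ large, we conclude that
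$$
d\le C\big(\varepsilon+|\gamma-\gamma_0|\big).\tag{7.3}
$$

We claim that $|\gamma-\gamma_0|\le C\varepsilon$. Otherwise $\varepsilon/|\gamma-\gamma_0|\to0$ along a sequence in $\mathcal B_0$ tending to $\lambda_0$. Let a dot denote $\partial_\gamma$ at $\lambda_0$. Dividing (7.3) by $|\gamma-\gamma_0|$ and applying Fatou's lemma gives $\dot a,\dot b\in L^2(0,\infty)$. So the Wronskian
$$
a\dot a'-\dot aa'=2(\dot ab-a\dot b)
$$
is integrable.

On the other hand, differentiating (7.1) gives
$$
(a\dot a'-\dot aa')'=-2\dot Ua^2,\qquad (s^2\dot U')'=-a\dot a,\qquad \dot U(0)=0,\qquad (\dot a/a)(0)=1/\gamma_0 .
$$
As long as $\dot a>0$, we have $\dot U<0$, and $\dot a/a$ increases. Hence $\dot a>0$ for all $s$, and the Wronskian is positive and increasing. This contradicts its integrability and proves the claim.

Thus $d=O(\varepsilon)$. By the equations, $[a]'$ and $[b]'$ are also $O(\varepsilon)$ in $L^2(\tau,\infty)$. It follows that $[Q]$, and the uniform norms of $[a/r]$, $[b/r]$, $[U]$ and $[N]$, are $O(\varepsilon)$.

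Finally, $[\Lambda]=O(\varepsilon)$, and $sf'(s)$ is bounded for each of the limit functions $f=a/s,\ b/s,\ U$. The change of variable $\sigma=\Lambda s$ therefore adds only an $O(\varepsilon)$ error. By (7.2), $\varepsilon=O(c^{-2})$. ∎
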